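\documentclass[12pt]{amsart}
\usepackage[left=3cm,top=3cm,right=3cm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{remk}[thm]{Remark}

\renewcommand{\phi}{\varphi}
\newcommand{\Rbb}{{\mathbb R}}
\newcommand{\Sbb}{{\mathbb S}}
\newcommand{\Hcal}{{\mathcal H}}
\newcommand{\Wcal}{{\mathcal W}}

\title{Optimal three-partitions of spheres for finite exponents in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Three equal lunes are conjectured to minimize the $\ell^p$ mean of the first Dirichlet eigenvalues of three disjoint subsets of $\Sbb^{d-1}$, for every $p\in(0,\infty]$. This was known for $p=\infty$. We prove it in every dimension for all $p\geq 8$. We then prove it for all $p>0$, including Bishop's exponent $p=1$, among triples whose eigenvalues agree up to a factor $1+\varepsilon$, where $\varepsilon$ does not depend on $p$ or $d$. Without this restriction, we show that the conjecture is false for small $p$ when $d\geq 8$. The constants are independent of the dimension because directional derivatives of an optimal triple, used as test functions, force it to depend on only two variables.
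\end{abstract}

\maketitle

\section{Introduction}
Let $d\geq 3$, let $\omega\subseteq\Sbb^{d-1}$ be a non-empty open set, and let $\lambda(\omega)$ be the first eigenvalue of the problem
\begin{equation*}
    \begin{cases}
        -\Delta_{\Sbb^{d-1}} f=\lambda f\;\;&\text{in}\;\;\omega\\
        f=0\;\;&\text{on}\;\;\partial\omega.
    \end{cases}
\end{equation*}
The \textit{characteristic constant} $\alpha(\omega)$ is the non-negative root of $\alpha(\alpha+d-2)=\lambda(\omega)$. By a \textit{three-partition} we mean a triple $(\omega_1,\omega_2,\omega_3)$ of pairwise disjoint, non-empty open subsets of $\Sbb^{d-1}$. For $0<p<\infty$, we set
$$\Lambda_p=\Big(\frac13\sum_{i=1}^3\lambda(\omega_i)^p\Big)^{1/p}\quad\text{and}\quad\Lambda_\infty=\max_i\lambda(\omega_i).$$
Let $(r,\theta)$ be polar coordinates in the $(x_1,x_2)$-plane, and let
$$S_j=\Big\{r>0,\;\frac{2\pi(j-1)}{3}<\theta<\frac{2\pi j}{3}\Big\},\qquad j=1,2,3.$$
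A \textit{Y-partition} is a three-partition that agrees, up to an isometry and sets of capacity zero, with the three lunes $(S_j\times\Rbb^{d-2})\cap\Sbb^{d-1}$. Each lune has characteristic constant $3/2$ and eigenvalue $\lambda_Y=\frac32(d-\frac12)$.

\begin{conj}\label{conj}
    For every $p\in(0,\infty]$, the minimizers of $\Lambda_p$ are exactly the Y-partitions.
\end{conj}

The case $p=1$ was posed by Bishop \cite{bishop}. It is a three-set version of the Friedland--Hayman inequality \cite{fh}, on which the Alt--Caffarelli--Friedman monotonicity formula \cite{acf} rests. The form given above is Problem 1.5 of Ognibene and Velichkov \cite{ov}.\footnote{The sets in \cite{ov} are required to be connected. Our lower bounds do not need this, and the sets in our counterexample are connected.} In this paper, we prove Conjecture \ref{conj} for $p\geq8$, prove it for all $p$ among nearly balanced partitions, and disprove it for small $p$ in high dimensions. We do not settle the remaining exponents for arbitrary partitions. In particular, we obtain Bishop's case $p=1$ only for nearly balanced partitions. The subsections below state these results and describe the method.

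\subsection{Large exponents}
\begin{thm}\label{mainthm}
    Let $d\geq3$ and $8\leq p\leq\infty$. Every three-partition of $\Sbb^{d-1}$ satisfies $\Lambda_p\geq\lambda_Y$, with equality only for Y-partitions.
\end{thm}

The case $p=\infty$ was proved for $d=3$ by Helffer, Hoffmann-Ostenhof, and Terracini \cite{hht}. Ognibene and Velichkov \cite{ov} extended it to all $d$, using work of Soave and Terracini \cite{st}. Both proofs use the regularity theory of optimal partitions and the fact that, for $p=\infty$, the three eigenvalues of a minimizer are equal. For finite $p$, this equality is precisely what has to be proved, and we know of no result in the literature that covers a finite exponent. Our proof does not use the case $p=\infty$ or any regularity of the free boundary.

\subsection{Nearly balanced partitions}
\begin{thm}\label{balancedthm}
    There is an absolute constant $\varepsilon>0$ with the following property. Let $d\geq3$, and let $(\omega_1,\omega_2,\omega_3)$ be a three-partition of $\Sbb^{d-1}$ such that
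    $$\max_i\lambda(\omega_i)\leq(1+\varepsilon)\min_i\lambda(\omega_i).$$
    Then
    $$\alpha(\omega_1)\,\alpha(\omega_2)\,\alpha(\omega_3)\geq\frac{27}{8}.$$
    In particular, $\sum_i\alpha(\omega_i)\geq9/2$, and $\Lambda_p\geq\lambda_Y$ for every $p\in(0,\infty]$. Equality holds in any one of these inequalities only for Y-partitions.
\end{thm}

Nothing is assumed here about the shapes of the sets. The constant $\varepsilon$ comes from a compactness argument in the plane and is not explicit.

\subsection{Small exponents}
The balancing hypothesis cannot be removed from Theorem \ref{balancedthm}.

\begin{thm}\label{falsethm}
    There is an absolute constant $p_0>0$ such that, for every $d\geq8$, some three-partition of $\Sbb^{d-1}$ into connected sets satisfies $\Lambda_p<\lambda_Y$ for all $0<p\leq p_0$.
\end{thm}

Since $\Lambda_p$ is non-decreasing in $p$, Conjecture \ref{conj} for one exponent implies it for all larger ones. Thus, for each $d\geq8$, there is a critical exponent above which the conjecture is true and below which it is false, and this exponent lies in $[p_0,8]$.

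\subsection{Partitions of Gauss space}
We deduce Theorems \ref{mainthm} and \ref{balancedthm} from inequalities for the standard Gaussian measure $\gamma_n$ on $\Rbb^n$. This is the setting in which Beckner, Kenig, and Pipher treated two sets (see Chapter 12 of \cite{cs}). For $u\in H^1(\gamma_n)\setminus\{0\}$, let
$$\alpha(u)=\frac{\int|\nabla u|^2\,d\gamma_n}{\int u^2\,d\gamma_n}.$$

\begin{defn}[Segregated triples]
    A \textit{segregated triple} in $\Rbb^n$ consists of three non-negative, non-zero functions $u_1,u_2,u_3\in H^1(\gamma_n)$ such that $u_iu_j=0$ almost everywhere for $i\neq j$. Let
    $$Y_j=\sqrt{3/\pi}\;r^{3/2}\,|\sin(3\theta/2)|\,\chi_{S_j}.$$
    A segregated triple is a \textit{Y-triple} if, after an orthogonal change of variables, each $u_j$ is a positive multiple of $Y_j(x_1,x_2)$.
\end{defn}

\begin{thm}\label{gaussthm}
    Let $n\geq2$, let $(u_1,u_2,u_3)$ be a segregated triple in $\Rbb^n$, and let $\alpha_i=\alpha(u_i)$.
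    \begin{enumerate}
        \item We have $\alpha_1^8+\alpha_2^8+\alpha_3^8\geq3\,(3/2)^8$.
        \item There is an absolute constant $\varepsilon>0$ such that, if $\max_i\alpha_i\leq(1+\varepsilon)\min_i\alpha_i$, then $\alpha_1\alpha_2\alpha_3\geq27/8$.
    \end{enumerate}
    In both cases, equality holds only for Y-triples.
\end{thm}

Theorem \ref{gaussthm} can equally be read as a statement about the harmonic oscillator. Part (1) strengthens a recent theorem of Sundqvist \cite{sundqvist}, which in our notation gives $\max_i\alpha_i\geq3/2$ for $n=2$.

The idea we start from is taken from Hatcher's work on the hot spots conjecture \cite{hatcher}. There, the derivative of an eigenfunction in a constant direction is used as a test function. Whenever it is admissible, it contradicts an eigenvalue inequality, so the obstructions to admissibility (singular terms at non-convex vertices) must be present. Here the obstructions are the three centers of mass of an optimal triple. They span at most a plane, and the derivative in any direction orthogonal to this plane must vanish (Section \ref{reduction}). The two remaining derivatives of the Y-triple are singular at its vertex, and they span the negative space of the linearized problem (Section \ref{linear}). Translations have been used in a similar way to reduce the dimension in other Gaussian partition problems by Milman and Neeman \cite{mn} and by Heilman and Tarter \cite{ht}.

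\section{Preliminary results}\label{technical}
This section fixes notation, relates the sphere to Gauss space, and proves a one-dimensional estimate that we will apply on rays.

We use the following standard facts. Multiplication by the square root of the Gaussian density, $u\mapsto\psi$, is a unitary map from $L^2(\gamma_n)$ to $L^2(\Rbb^n)$. It takes $H^1(\gamma_n)$ onto $\{\psi\in H^1(\Rbb^n):|x|\psi\in L^2(\Rbb^n)\}$, and for each unit vector $v$,
\begin{equation}\label{oscillator}
    \int(\partial_vu)^2\,d\gamma_n=\int_{\Rbb^n}\Big((\partial_v\psi)^2+\frac{(x\cdot v)^2}{4}\psi^2-\frac12\psi^2\Big)dx.
\end{equation}
The embedding $H^1(\gamma_n)\subseteq L^2(\gamma_n)$ is compact. The same holds on each sector $S_j\subseteq\Rbb^2$, as one sees by stretching the angle to $\pi$ and reflecting. If $(u_1,u_2,u_3)$ is segregated, then at almost every point at most one of the gradients $\nabla u_i$ is non-zero. Moreover, $\alpha(u_i)>0$, since $u_i$ is not constant.

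\begin{lem}\label{lift}
    Let $a>0$, let $f\in L^2(\Sbb^{d-1})$ be non-zero, and let $U(x)=|x|^af(x/|x|)$. Then $U\in H^1(\gamma_d)$ if and only if $f\in H^1(\Sbb^{d-1})$. In this case, $\alpha(U)=a$ if and only if the Rayleigh quotient $\mu$ of $f$ equals $a(a+d-2)$.
\end{lem}
\begin{proof}
    We have $|\nabla U|^2=|x|^{2a-2}(a^2f^2+|\nabla f|^2)$ and $\int|x|^{2a}d\gamma_d=(2a+d-2)\int|x|^{2a-2}d\gamma_d$. This gives the first statement and the formula $\alpha(U)=(a^2+\mu)/(2a+d-2)$.
\end{proof}

\begin{lem}\label{spheretogauss}
    For each three-partition of $\Sbb^{d-1}$, there is a segregated triple in $\Rbb^d$ with $\alpha(u_i)=\alpha(\omega_i)$. It can be chosen so that it is a Y-triple only if the partition is a Y-partition.
\end{lem}
\begin{proof}
    Apply Lemma \ref{lift}, with $a=\alpha(\omega_i)$, to a non-negative first eigenfunction $f_i\in H^1_0(\omega_i)$. Suppose that the result is a Y-triple. Since $f_i$ vanishes quasi-everywhere outside $\omega_i$, each $\omega_i$ contains the corresponding lune up to a set of capacity zero. The $\omega_i$ are open and disjoint, so each is also contained in its lune.
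\end{proof}

\begin{nota}\label{planar}
    Let $d\nu=\kappa\,re^{-r^2/2}dr$ on $(0,\infty)$, with $\kappa$ chosen such that $\int r^3d\nu=1$. Then $\int r\,d\nu=1/3$. In the plane, all norms and inner products are taken with respect to $d\nu\,d\theta$, which is a constant multiple of $\gamma_2$. Thus $\|Y_j\|=1$. We write
    $$q(f)=\|\nabla f\|^2-\frac32\|f\|^2.$$
    Norms of functions of $\theta$ alone are taken in $L^2(d\theta)$.
\end{nota}

\begin{lem}\label{ray}
    Let $f$ be a real or complex function on $(0,\infty)$ with $f,f'\in L^2(\nu)$, and let $h=3\int fr^{-1/2}d\nu$. Then
    $$\int\Big(|f'|^2-\frac32|f|^2\Big)d\nu\geq-\frac34|h|^2+\frac38\int|f-hr^{3/2}|^2d\nu.$$
\end{lem}
\begin{proof}
    We may suppose that $f$ is real. We regard it as a radial element of $H^1(\gamma_2)$. The function $\rho=r^{3/2}$ satisfies
    $$-\rho''-\Big(\frac1r-r\Big)\rho'-\frac32\rho=-\frac94r^{-1/2},$$
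    and $r^{-1/2}\in L^2(\nu)$. Integration by parts gives $\int(\rho'f'-\frac32\rho f)d\nu=-\frac34h$ for every such $f$. For $f=\rho$, we have $h=1$. The function $g=f-h\rho$ is therefore orthogonal to $r^{-1/2}$, and the left side of the inequality equals $-\frac34h^2+\int(g'^2-\frac32g^2)d\nu$. It remains to show that $\int g'^2d\nu\geq\frac{15}{8}\int g^2d\nu$.

    Expand $g=\sum_{k\geq0}g_kL_k(r^2/2)$ in Laguerre polynomials. These are the radial eigenfunctions of $-\Delta+x\cdot\nabla$. They have equal norms, and their eigenvalues are $2k$. We have
    $$\int_0^\infty s^{-1/4}L_k(s)e^{-s}ds=\Gamma(3/4)\,a_k,\qquad a_0=1,\quad a_{k+1}=\frac{k+1/4}{k+1}\,a_k,$$
    so the orthogonality reads $g_0=-\sum_{k\geq1}a_kg_k$. Since $a_1=1/4$ and $(k+1/4)^2\leq k(k+1)$, induction gives $a_k^2\leq1/(16k)$ for $k\geq1$. Hence
    $$\sum_{k\geq1}\frac{a_k^2}{2k-15/8}\leq\frac12+\sum_{k\geq2}\frac{1}{32k(k-1)}=\frac{17}{32}<\frac{8}{15}.$$
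    By the Cauchy--Schwarz inequality, $\frac{15}{8}g_0^2\leq\sum_{k\geq1}(2k-\frac{15}{8})g_k^2$, which is the required estimate.
\end{proof}

\section{Reduction to the plane}\label{reduction}
In this section we use directional derivatives as test functions. To avoid any discussion of the free boundary, we realize each derivative as the velocity of a family of segregated triples.

\begin{prop}\label{twovariables}
    Let $\phi:[0,\infty)\to\Rbb$ be continuous and unbounded, and suppose that $\phi$ is $C^2$ with $\phi'>0$ on $(0,\infty)$. For each $n\geq2$, the functional $\sum_i\phi(\alpha(u_i))$ attains its minimum over segregated triples in $\Rbb^n$. After an orthogonal change of variables, every minimizer depends only on $x_1$ and $x_2$.
\end{prop}
\begin{proof}
    A minimizing sequence normalized in $L^2(\gamma_n)$ is bounded in $H^1(\gamma_n)$. By the compact embedding and weak lower semicontinuity, a subsequence converges to a minimizing segregated triple.

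    Let $(u_1,u_2,u_3)$ be any normalized minimizer, and let $\psi_i$ correspond to $u_i$ as in (\ref{oscillator}). Set $\alpha_i=\alpha(u_i)$ and $m_i=\phi'(\alpha_i)>0$. All integrals of $\psi_i$ below are with respect to Lebesgue measure. We first record three consequences of stationarity.

    Let $\zeta$ be bounded and Lipschitz. For small $|t|$, we may replace one function $\psi_i$ by $(1+t\zeta)\psi_i$. This shows that $B_i(\psi_i,\zeta\psi_i)=0$, where
    $$B_i(f,g)=\int\nabla f\cdot\nabla g+\Big(\frac{|x|^2}{4}-\frac n2-\alpha_i\Big)fg.$$
    Applying this with $\zeta^2$ in place of $\zeta$ gives
    \begin{equation}\label{groundstate}
        B_i(\zeta\psi_i,\zeta\psi_i)=\int|\nabla\zeta|^2\psi_i^2.
    \end{equation}

    Next, let $v$ be a unit vector, let $y=x\cdot v$, and translate all three $\psi_i$ by $tv$. This adds $\int(\frac t2y+\frac{t^2}{4})\psi_i^2$ to $\alpha_i$. The centers of mass $z_i=\int x\psi_i^2$ therefore satisfy $\sum_im_iz_i=0$. In particular, they span a subspace of dimension at most two.

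    Finally, dilate all three $\psi_i$ in the direction $v$. Stationarity gives $\sum_im_i\int((\partial_v\psi_i)^2-\frac14y^2\psi_i^2)=0$. With $\sigma_i=\int y^2\psi_i^2$, equation (\ref{oscillator}) turns this into
    \begin{equation}\label{virial}
        \sum_im_i\int(\partial_vu_i)^2d\gamma_n=\frac12\sum_im_i(\sigma_i-1).
    \end{equation}

    Now suppose that $v$ is orthogonal to $z_1$, $z_2$, and $z_3$. For a bounded Lipschitz function $\eta$, translate the three functions $(1+t\eta)\psi_i$ by $tv$. For small $|t|$, this gives a segregated triple. By (\ref{groundstate}) and the fact that $\int y\psi_i^2=0$, its Rayleigh quotients $\alpha_i(t)$ satisfy
    \begin{align*}
        \alpha_i(t)-\alpha_i&=\frac{t^2\int|\nabla\eta|^2\psi_i^2+\int(\frac t2y+\frac{t^2}{4})(1+t\eta)^2\psi_i^2}{\int(1+t\eta)^2\psi_i^2}\\
        &=t^2\int\Big(|\nabla\eta|^2+y\eta+\frac14\Big)\psi_i^2+O(t^3).
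    \end{align*}
    By minimality, $\sum_im_i\int(|\nabla\eta|^2+y\eta+\frac14)\psi_i^2\geq0$. Take $\eta$ to be the truncation of $-y/2$ at heights $\pm R$, and let $R\to\infty$.\footnote{For $\eta=-y/2$, the velocity of the family at $t=0$ is $-(\partial_v\psi_i+\frac y2\psi_i)$, which corresponds to $-\partial_vu_i$.} We obtain $\sum_im_i(1-\sigma_i)\geq0$. Together with (\ref{virial}), this shows that $\partial_vu_i=0$ for each $i$. The directions $v$ for which this holds span a subspace of dimension at least $n-2$.
\end{proof}

\section{An eigenvalue inequality in the plane}\label{evalineq}
We now compare a segregated triple in the plane with a segregated triple on the circle. For $\{i,j,k\}=\{1,2,3\}$, we use the combination $u_i-u_j-u_k$, as is usual for segregated systems (see \cite{ov}). The three functions can be viewed as one map into a tripod, and the triple on the circle is the barycenter of this map along each ray. Barycenters and Poincar\'e inequalities for maps into trees are well known; see, e.g., \cite{in}.

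\begin{thm}\label{planarineq}
    Let $(u_1,u_2,u_3)$ be a segregated triple in $\Rbb^2$, and suppose that $\alpha_i=\alpha(u_i)<15/8$ for each $i$. Then
    \begin{equation}\label{threeroots}
        \sum_{i=1}^3\sqrt{\frac{15-8\alpha_i}{9-4\alpha_i}}\leq3.
    \end{equation}
    Moreover, if $\alpha_i\leq3/2$ for each $i$, then $(u_1,u_2,u_3)$ is a Y-triple.
\end{thm}
\begin{proof}
    Normalize such that $\|u_i\|=1$, and let $\beta_i=\alpha_i-\frac32=q(u_i)<\frac38$. The functions
    $$h_i(\theta)=3\int u_i(r,\theta)\,r^{-1/2}d\nu$$
    are non-negative. They belong to $H^1$ of the circle, since $r^{-1}\partial_\theta u_i$ and $r^{1/2}$ are square-integrable. For $c\in[0,\infty)^3$, let
    $$w_i=(c_ih_i-c_jh_j-c_kh_k)_+.$$
    The open sets $I_i=\{w_i>0\}$ are pairwise disjoint. We claim that
    \begin{equation}\label{barycenter}
        \sum_i\beta_ic_i^2\geq\sum_i\Big(\frac13\|w_i'\|^2-\frac34\|w_i\|^2+\frac38\|c_iu_i-r^{3/2}w_i\|^2\Big).
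    \end{equation}

    We first estimate the angular derivatives. Let $v_i=c_iu_i-c_ju_j-c_ku_k$. For almost every $\theta\in I_i$, the Cauchy--Schwarz inequality and $\int r\,d\nu=1/3$ give
    $$\frac13w_i'(\theta)^2\leq\int r^{-2}(\partial_\theta v_i)^2d\nu=\sum_{l=1}^3c_l^2\int r^{-2}(\partial_\theta u_l)^2d\nu.$$
    To prove (\ref{barycenter}), it thus suffices to show that, for almost every $\theta$,
    \begin{equation}\label{onray}
        \sum_lc_l^2\int\Big((\partial_ru_l)^2-\frac32u_l^2\Big)d\nu\geq\sum_l\Big(-\frac34w_l^2+\frac38\int(c_lu_l-r^{3/2}w_l)^2d\nu\Big).
    \end{equation}
    If $\theta\in I_i$, apply Lemma \ref{ray} to $f=v_i(\cdot,\theta)$, for which $h=w_i(\theta)$. At almost every point at most one $u_l$ is positive, so $(v_i-r^{3/2}w_i)^2\geq\sum_l(c_lu_l-r^{3/2}w_l)^2$, and (\ref{onray}) follows. If $\theta$ lies in none of the $I_i$, then the three numbers $c_lh_l(\theta)$ satisfy the triangle inequalities. There are then complex numbers $\zeta_l$ of modulus one with $\sum_l\zeta_lc_lh_l(\theta)=0$. Lemma \ref{ray}, applied to $f=\sum_l\zeta_lc_lu_l(\cdot,\theta)$ with $h=0$, again gives (\ref{onray}). This proves the claim.

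    We next choose $c$. Since each $\beta_i<3/8$, inequality (\ref{barycenter}) shows that the $w_i$ do not all vanish when $c\neq0$. Hence
    $$c\mapsto\frac{(\|w_1\|,\|w_2\|,\|w_3\|)}{\|w_1\|+\|w_2\|+\|w_3\|}$$
    is a continuous map from the triangle $\{c_i\geq0,\;\sum_ic_i=1\}$ to itself. It maps each side into itself, because $c_i=0$ implies $w_i=0$. It therefore has degree one on the boundary and is surjective. Since the $w_i$ are homogeneous in $c$, we may prescribe the three norms $a_i=\|w_i\|$ to be any positive numbers.

    The lengths $\ell_i=|I_i|$ are then positive and have sum at most $2\pi$. Each $w_i$ vanishes at the endpoints of the components of $I_i$, so $\|w_i'\|\geq\pi a_i/\ell_i$. We also have $\|c_iu_i-r^{3/2}w_i\|\geq|c_i-a_i|$, and minimizing over $c_i$ gives
    $$\frac38(c_i-a_i)^2-\beta_ic_i^2\geq-\frac{3\beta_i}{3-8\beta_i}\,a_i^2.$$
    Define $N_i>0$ by
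    $$N_i^2=\frac94+\frac{9\beta_i}{3-8\beta_i}=\frac94\cdot\frac{9-4\alpha_i}{15-8\alpha_i}.$$
    Then (\ref{barycenter}) implies that $\sum_ia_i^2(\pi^2/\ell_i^2-N_i^2)\leq0$. The tangent line to $\ell\mapsto\pi^2/\ell^2$ at $\ell=\pi/N_i$ gives $\pi^2/\ell_i^2\geq3N_i^2-2N_i^3\ell_i/\pi$. Choosing $a_i^2=N_i^{-3}$, we get
    $$\sum_i\frac{1}{N_i}\leq\frac1\pi\sum_i\ell_i\leq2,$$
    which is (\ref{threeroots}).

    Finally, suppose that each $\alpha_i\leq3/2$. Each term in (\ref{threeroots}) is then at least $1$, with equality only if $\alpha_i=3/2$. Thus each $\beta_i=0$, and equality holds at every step above. In particular, $\ell_i=2\pi/3$, $\|w_i'\|=\frac32\|w_i\|$, and $\|c_iu_i-r^{3/2}w_i\|=|c_i-a_i|=0$. Hence $I_i$ is a single arc of length $2\pi/3$, $w_i$ is its first Dirichlet eigenfunction, and $c_iu_i=r^{3/2}w_i$. The triple is therefore a Y-triple.
\end{proof}

\section{Proof of Theorem \ref{mainthm}}
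After Sections \ref{reduction} and \ref{evalineq}, only a calculus inequality is needed. We write it in the variable $x=2\alpha/3$.

\begin{lem}\label{calculus}
    Let $G(x)=\sqrt{(5-4x)/(3-2x)}$. For $0<x\leq3^{1/8}$, we have $G(x)+x^8/8\geq9/8$, with equality only at $x=1$.
\end{lem}
\begin{proof}
    On $(0,5/4)$, we have $G'(x)=-(5-4x)^{-1/2}(3-2x)^{-3/2}$. The derivative of $G(x)+x^8/8$ thus has the same sign as
    $$K(x)=14\log x+\log(5-4x)+3\log(3-2x).$$
    The function $K$ is strictly concave, with $K(1)=0$ and $K'(1)=4$. Hence $G(x)+x^8/8$ strictly decreases on $(0,1]$, and on $[1,5/4)$ it first strictly increases and then decreases. It remains to check the right endpoint. Since $3^{1/8}<1.15$, we have $G(3^{1/8})>G(1.15)=\sqrt{4/7}>3/4$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gaussthm}(1)]
    By Proposition \ref{twovariables} with $\phi(\alpha)=\alpha^8$, it suffices to show that a segregated triple in $\Rbb^2$ with $\sum_i\alpha_i^8\leq3(3/2)^8$ is a Y-triple. Let $x_i=2\alpha_i/3$. Then $\sum_ix_i^8\leq3$, so $x_i\leq3^{1/8}<5/4$. Theorem \ref{planarineq} and Lemma \ref{calculus} give
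    $$3\geq\sum_iG(x_i)\geq\sum_i\frac{9-x_i^8}{8}\geq3.$$
    Hence each $x_i=1$, and the second statement of Theorem \ref{planarineq} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
    By the binomial theorem, $\lambda^8=\alpha^8(\alpha+d-2)^8$ is a convex, strictly increasing function of $\alpha^8$. Lemma \ref{spheretogauss}, Theorem \ref{gaussthm}(1), and Jensen's inequality therefore give $\Lambda_8\geq\lambda_Y$, with equality only for Y-partitions. The theorem follows because $\Lambda_p\geq\Lambda_8$ for $p\geq8$.
\end{proof}

\section{The linearized problem}\label{linear}
The inequality (\ref{threeroots}) is not accurate to second order near the Y-triple, and it does not suffice for Theorem \ref{balancedthm}. In this section we find a better second-order constant. We keep Notation \ref{planar}.

Let $\Gamma_k$ be the ray that separates $S_i$ from $S_j$. Let $\Hcal$ be the space of functions that belong to the Gaussian $H^1$ space of each sector and whose two traces on each $\Gamma_k$ add up to zero. For a function that is $H^1$ on each sector, we compute $q$ sector by sector. Changing the sign on $S_2$ identifies $\Hcal$ with the $H^1$ functions on $\{0<\theta<2\pi\}$ that satisfy $F(r,2\pi)=-F(r,0)$.\footnote{This is the double covering used in \cite{hht}.} By separation of variables, the operator associated with $q$ on this space has the complete orthogonal system of eigenfunctions
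$$r^mL_k^{(m)}(r^2/2)\cos(m\theta),\quad r^mL_k^{(m)}(r^2/2)\sin(m\theta),\qquad m=\tfrac12,\tfrac32,\tfrac52,\dots,\quad k=0,1,2,\dots,$$
with eigenvalues $m+2k-\frac32$. Let $P_\mu$ be the orthogonal projection onto the eigenspace with eigenvalue $\mu\in\{-1,0,1,2,\dots\}$.

Let $Y=Y_1+Y_2+Y_3$, which corresponds to a multiple of $r^{3/2}\sin(3\theta/2)$. Taking derivatives sector by sector, we see that the range of $P_0$ is spanned by $Y$ and $\partial_\theta Y$. The range of $P_{-1}$ is spanned by $\partial_{x_1}Y$ and $\partial_{x_2}Y$, which behave like $r^{1/2}$ at the vertex. The next lemma measures how close these two derivatives are to the space
$$\Wcal=\Big\{\sum_ib_iY_i:b_1+b_2+b_3=0\Big\}.$$

\begin{lem}\label{overlaps}
    For every $W\in\Wcal$, we have $P_0W=0$,
    $$\|P_{-1}W\|^2=\frac{81}{4\pi^3}\|W\|^2,\quad\text{and}\quad\|P_1W\|^2=\frac{351}{40\pi^3}\|W\|^2.$$
\end{lem}
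\begin{proof}
    The first statement holds because $\langle W,Y\rangle=\sum_ib_i=0$ and $\langle Y_i,\partial_\theta Y_i\rangle=0$. Up to a constant factor, $W$ corresponds to $r^{3/2}g(\theta)$, where $g=b_j\sin(3\theta/2)$ on the $j$th arc. We have $\|g\|^2=\frac\pi3|b|^2$. For $m\neq3/2$,
    $$\Big|\int_0^{2\pi}ge^{-im\theta}d\theta\Big|=\Big|\frac{3\cos(m\pi/3)}{9/4-m^2}\Big|\,\big|b_1+b_2\zeta+b_3\zeta^2\big|,\qquad\zeta=-e^{-2\pi im/3}.$$
    If $m=1/2$ or $m=5/2$, then $\cos^2(m\pi/3)=3/4$, and $\zeta$ is a primitive cube root of unity, so the square of the last factor is $\frac32|b|^2$. The fraction of $\|g\|^2$ carried by $\cos(m\theta)$ and $\sin(m\theta)$ is then
    $$\frac{243}{8\pi^2(9/4-m^2)^2}.$$
    This equals $243/(32\pi^2)$ for $m=1/2$ and $243/(128\pi^2)$ for $m=5/2$.

    For $(m,k)=(\frac12,0)$, $(\frac12,1)$, and $(\frac52,0)$, the squared cosine of the angle between $r^{3/2}$ and $r^mL_k^{(m)}(r^2/2)$ in $L^2(\nu)$ equals, respectively,
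    $$\frac{\Gamma(2)^2}{\Gamma(\frac52)\Gamma(\frac32)}=\frac{8}{3\pi},\qquad\frac{(\frac32\Gamma(2)-\Gamma(3))^2}{\Gamma(\frac52)^2}=\frac{4}{9\pi},\qquad\frac{\Gamma(3)^2}{\Gamma(\frac52)\Gamma(\frac72)}=\frac{128}{45\pi}.$$
    The first pair is the only one with eigenvalue $-1$, and it gives $81/(4\pi^3)$. The other two are the only ones with eigenvalue $1$, and they give $27/(8\pi^3)+27/(5\pi^3)=351/(40\pi^3)$.
\end{proof}

Let $\Pi$ be the orthogonal projection onto $\Wcal$, and let
$$c_0=\frac{2079}{80\pi^3}-\frac12=0.338\dots$$
What matters below is that $c_0>1/3$, which follows from $\pi^3<31.1$.

\begin{lem}\label{linearineq}
    Every $f\in\Hcal$ satisfies $q(f)\geq-\|\Pi f\|^2/c_0$. If $\Pi f=0$ and $q(f)\leq0$, then $f$ is a linear combination of $Y$ and $\partial_\theta Y$.
\end{lem}
\begin{proof}
    Let $A=81/(4\pi^3)$ and $A_1=351/(40\pi^3)$, and let $B=A_1+\frac12(1-A-A_1)$. Then $A-B=c_0$. By Lemma \ref{overlaps}, each $W\in\Wcal$ satisfies
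    $$\sum_{\mu\geq1}\frac1\mu\|P_\mu W\|^2\leq B\|W\|^2.$$
    The same lemma shows that $P_{-1}$ maps $\Wcal$ bijectively onto its two-dimensional range.

    Let $f_-=P_{-1}f$ and $f_+=\sum_{\mu\geq1}P_\mu f$, so that $q(f)=q(f_+)-\|f_-\|^2$. Choose $W\in\Wcal$ with $P_{-1}W=f_-$. Then $\|W\|=\|f_-\|/\sqrt A$, and
    $$\|f_-\|^2=\langle f,W\rangle-\langle f_+,W\rangle\leq\Big(\|\Pi f\|+\sqrt{Bq(f_+)}\Big)\|W\|.$$
    By the Cauchy--Schwarz inequality,
    $$A\|f_-\|^2\leq\Big(\|\Pi f\|+\sqrt{Bq(f_+)}\Big)^2\leq(c_0+B)\Big(\frac{\|\Pi f\|^2}{c_0}+q(f_+)\Big).$$
    Since $c_0+B=A$, this proves the first statement. If $\Pi f=0$, then $\|f_-\|^2\leq\frac BAq(f_+)$ with $B<A$. In that case, $q(f)\leq0$ forces $f_+=0$ and $f_-=0$.
\end{proof}

\section{Proof of Theorem \ref{balancedthm}}
We pass from the linearized problem to segregated triples by means of an exact identity. It is the Gaussian counterpart of the linearization identity for the Weiss energy in \cite{ov}, where the importance of the non-negative linear term was pointed out. Given a segregated triple $u$ in $\Rbb^2$, define $\delta[u]$ on each sector by
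$$\delta[u]=u_i-u_j-u_k-Y_i\quad\text{on }S_i.$$
The two traces of $\delta[u]$ on $\Gamma_k$ add up to $-2u_k$.

\begin{lem}\label{identity}
    For every segregated triple $u$ in $\Rbb^2$,
    $$\sum_iq(u_i)=q(\delta[u])+4\kappa\sum_k\int_{\Gamma_k}u_k\,|\nabla Y|\,e^{-r^2/2}dr.$$
\end{lem}
\begin{proof}
    Let $q_i$ be the bilinear form of $q$ restricted to $S_i$, and let $v_i=u_i-u_j-u_k$. By segregation, $\sum_iq(u_i)=\sum_iq_i(v_i,v_i)$. Since $q_i(Y_i,Y_i)=0$, this equals $q(\delta[u])+2\sum_iq_i(v_i,Y_i)$. In $S_i$, we have $-\Delta Y_i+x\cdot\nabla Y_i=\frac32Y_i$, and the outward normal derivative of $Y_i$ is $-|\nabla Y|$. Here $|\nabla Y|$ is the same multiple of $r^{1/2}$ in all three sectors. Green's formula gives
    $$q_i(v_i,Y_i)=-\kappa\int_{\partial S_i}v_i\,|\nabla Y|\,e^{-r^2/2}dr.$$
    The lemma follows because $v_i+v_j=-2u_k$.
\end{proof}

\begin{prop}\label{local}
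    There exists $\varepsilon_0\in(0,1)$ such that every segregated triple in $\Rbb^2$ with $\max_i\alpha_i\leq\frac32+\varepsilon_0$ and $\alpha_1\alpha_2\alpha_3\leq\frac{27}{8}$ is a Y-triple.
\end{prop}
\begin{proof}
    Suppose not. Then there is a sequence of segregated triples $u$, none of which is a Y-triple, such that $\|u_i\|=1$, $\alpha_1\alpha_2\alpha_3\leq27/8$, and $\limsup\max_i\alpha_i\leq3/2$. We omit the index of the sequence and pass to subsequences freely.

    The triples converge weakly in $H^1$ and strongly in $L^2$ to a segregated triple whose Rayleigh quotients are at most $3/2$. By Theorem \ref{planarineq}, we may suppose that the limit is $(Y_1,Y_2,Y_3)$. By lower semicontinuity, $\beta_i:=\alpha_i-\frac32$ tends to zero. Taking logarithms in $\alpha_1\alpha_2\alpha_3\leq27/8$ gives
    \begin{equation}\label{logs}
        \sum_i\beta_i\leq\frac13|\beta|^2+O(|\beta|^3).
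    \end{equation}

    Let $\delta=\delta[u]$ and $t=\|\delta\|$, so $t\to0$. Rotate each triple so as to make $t$ as small as possible. We have $\sum_i(u_i-Y_i)^2\leq\delta^2$ almost everywhere. Hence $t>0$, and the rotated triples still converge to $(Y_1,Y_2,Y_3)$. Since $t^2=6-2\sum_i\langle u_i-u_j-u_k,Y_i\rangle$, the choice of rotation gives
    \begin{equation}\label{rotation}
        \langle\delta,\partial_\theta Y\rangle=0.
    \end{equation}
    Since $\|u_i\|=\|Y_i\|$, we have $2\langle u_i-Y_i,Y_i\rangle=-\|u_i-Y_i\|^2=O(t^2)$. On the part of $S_i$ where $u_j+u_k>0$, we have $|\delta|=u_j+u_k+Y_i$, so $0\leq\langle u_j+u_k,Y_i\rangle\leq t^2$. It follows that
    \begin{equation}\label{masses}
        \langle\delta,Y_i\rangle=O(t^2),\qquad i=1,2,3.
    \end{equation}

    Let $\tau=t+|\beta|$. The left side of the identity in Lemma \ref{identity} is $\sum_i\beta_i$, and $q(\delta)=\|\nabla\delta\|^2-\frac32t^2$. With (\ref{logs}), this shows that
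    $$\sum_i\beta_i=O(\tau^2),\qquad\|\nabla\delta\|^2=O(\tau^2),\qquad\int_{\Gamma_k}u_k\,|\nabla Y|\,e^{-r^2/2}dr=O(\tau^2).$$
    We may therefore suppose that $\beta/\tau\to b$, where $\sum_ib_i=0$, and that $\delta/\tau\to f$ weakly in $H^1$ of each sector and strongly in $L^2$. In particular,
    \begin{equation}\label{nontrivial}
        \|f\|+|b|=1.
    \end{equation}
    The sum of the traces of $\delta/\tau$ on $\Gamma_k$ is $-2u_k/\tau$, which tends to zero in $L^1_{\mathrm{loc}}(\Gamma_k)$. Hence $f\in\Hcal$. By (\ref{rotation}) and (\ref{masses}), $f$ is orthogonal to $\partial_\theta Y$ and to each $Y_i$.

    We now apply Lemma \ref{identity} to the segregated triple $\tilde u_i=(1-c_0\beta_i)u_i$. Discarding the boundary term and using (\ref{logs}), we get
    $$q(\delta[\tilde u])\leq\sum_i(1-c_0\beta_i)^2\beta_i\leq\Big(\frac13-2c_0\Big)|\beta|^2+O(|\beta|^3).$$
    On $S_i$, we have $\delta[\tilde u]=\delta-c_0(\beta_iu_i-\beta_ju_j-\beta_ku_k)$. Thus $\delta[\tilde u]/\tau$ converges, weakly in $H^1$ of each sector and strongly in $L^2$, to $f-c_0W$, where $W=\sum_ib_iY_i\in\Wcal$. We have $\Pi(f-c_0W)=-c_0W$ and $\|W\|=|b|$. Lemma \ref{linearineq} and lower semicontinuity give
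    $$-c_0|b|^2\leq q(f-c_0W)\leq\Big(\frac13-2c_0\Big)|b|^2.$$
    Since $c_0>1/3$, it follows that $b=0$ and $q(f)=0$. By the second statement of Lemma \ref{linearineq}, $f$ is a linear combination of $Y$ and $\partial_\theta Y$. It is orthogonal to both, so $f=0$. This contradicts (\ref{nontrivial}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{gaussthm}(2)]
    Choose a function $\phi$ as in Proposition \ref{twovariables} such that $\phi\geq\log$ on $(0,\infty)$,
    $$\phi=\log\;\text{ on }\;\Big[1,\frac32+\frac{\varepsilon_0}{2}\Big],\quad\text{and}\quad\phi\Big(\frac32+\varepsilon_0\Big)+2\phi(0)>\log\frac{27}{8}.$$
    To obtain one, take $\phi'(s)$ positive, bounded, and at most $1/s$ to the left of this interval, and at least $1/s$ and sufficiently large to its right.

    We claim that every segregated triple in $\Rbb^2$ satisfies
    \begin{equation}\label{penalized}
        \sum_i\phi(\alpha_i)\geq\log\frac{27}{8},
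    \end{equation}
    with equality only for Y-triples. If $\max_i\alpha_i>\frac32+\varepsilon_0$, then the inequality is strict by the choice of $\phi$. Otherwise, the claim follows from Proposition \ref{local} and $\phi\geq\log$. By Proposition \ref{twovariables}, (\ref{penalized}) holds in every $\Rbb^n$, with the same equality case.

    Let $\varepsilon=\varepsilon_0/3$. Suppose that a segregated triple in $\Rbb^n$ satisfies $\max_i\alpha_i\leq(1+\varepsilon)\min_i\alpha_i$ and $\alpha_1\alpha_2\alpha_3\leq27/8$. Then $\min_i\alpha_i\leq3/2$, and $\max_i\alpha_i\geq3/2$ by part (1). All three $\alpha_i$ therefore lie in $[1,\frac32+\frac{\varepsilon_0}{2}]$, where $\phi=\log$. Hence equality holds in (\ref{penalized}), and the triple is a Y-triple.
\end{proof}

\begin{proof}[Proof of Theorem \ref{balancedthm}]
    Since $\lambda/\alpha=\alpha+d-2$ increases with $\alpha$, the hypothesis implies that $\max_i\alpha(\omega_i)\leq(1+\varepsilon)\min_i\alpha(\omega_i)$. The product inequality and its equality case then follow from Lemma \ref{spheretogauss} and Theorem \ref{gaussthm}(2). Since $\log\lambda$ is a convex, strictly increasing function of $\log\alpha$, we also get $\lambda(\omega_1)\lambda(\omega_2)\lambda(\omega_3)\geq\lambda_Y^3$, with the same equality case. The remaining statements hold because each mean of positive order is at least the geometric mean.
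\end{proof}

\begin{remk}
    Proposition \ref{twovariables} also applies to $\phi(\alpha)=\alpha$. To prove Conjecture \ref{conj} for all $p\geq1$ in every dimension, it would therefore suffice to show that $\alpha_1+\alpha_2+\alpha_3>9/2$ for segregated triples in the plane with $\max_i\alpha_i>\frac32+\varepsilon_0$. We have not been able to do this.
\end{remk}

\section{Counterexamples for small exponents}
We end with the proof of Theorem \ref{falsethm}. Two of the sets are small caps. In high dimensions their capacity is so small that the eigenvalue of the third set more than compensates for them.

\begin{proof}[Proof of Theorem \ref{falsethm}]
    Consider two caps of small radius $\rho$ centered at antipodal points of $\Sbb^7$. For $i=1,2$, let $f_i$ be the distance to the complement of the $i$th cap. Let $f_3$ be the minimum of $1$ and $\rho^{-1}$ times the distance to the union of the caps. These Lipschitz functions are positive on pairwise disjoint, connected open sets. Their Rayleigh quotients satisfy
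    $$\mu_1=\mu_2\leq C\rho^{-2}\quad\text{and}\quad\mu_3\leq C\rho^5,$$
    so $\mu_1\mu_2\mu_3\to0$ as $\rho\to0$. Fix $\rho$ such that $\mu_1\mu_2\mu_3<9^3$. Means of order $p$ tend to the geometric mean as $p\to0$, so there exists $p_0>0$ such that
    $$\sum_i(\mu_i/9)^p<3\quad\text{for }0<p\leq p_0.$$

    Define $a_i>0$ by $a_i(a_i+6)=\mu_i$, and let $U_i$ be the extension of $f_i$ to $\Rbb^8$ that is homogeneous of degree $a_i$. By Lemma \ref{lift}, $\alpha(U_i)=a_i$. For $d\geq8$, regard $U_i$ as a function on $\Rbb^d$ that depends only on the first eight variables. This changes neither its degree nor its Gaussian Rayleigh quotient. The sets $\omega_i=\{U_i>0\}\cap\Sbb^{d-1}$ are open, connected, and pairwise disjoint. By Lemma \ref{lift} again, the restriction of $U_i$ to $\Sbb^{d-1}$ belongs to $H^1$ and has Rayleigh quotient $a_i(a_i+d-2)$. It is continuous and vanishes outside $\omega_i$, so it belongs to $H_0^1(\omega_i)$. Hence
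    $$\frac{\lambda(\omega_i)}{\lambda_Y}\leq\frac{2a_i}{3}\cdot\frac{a_i+d-2}{d-1/2}\leq\frac{2a_i}{3}\Big(\frac{a_i}{6}+1\Big)=\frac{\mu_i}{9},$$
    and $\Lambda_p<\lambda_Y$ for $0<p\leq p_0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{acf} H. W. Alt, L. A. Caffarelli, and A. Friedman, \textit{Variational problems with two phases and their free boundaries}, Trans. Amer. Math. Soc. \textbf{282} (1984), 431--461.

\bibitem{bishop} C. J. Bishop, \textit{Some questions concerning harmonic measure}, in Partial Differential Equations with Minimal Smoothness and Applications, IMA Vol. Math. Appl. \textbf{42}, Springer, 1992, 89--97.

\bibitem{cs} L. Caffarelli and S. Salsa, \textit{A Geometric Approach to Free Boundary Problems}, Grad. Stud. Math. \textbf{68}, Amer. Math. Soc., 2005.

\bibitem{fh} S. Friedland and W. K. Hayman, \textit{Eigenvalue inequalities for the Dirichlet problem on spheres and the growth of subharmonic functions}, Comment. Math. Helv. \textbf{51} (1976), 133--161.

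\bibitem{hatcher} L. Hatcher, \textit{The hot spots conjecture for some non-convex polygons}, arXiv:2405.19508.

\bibitem{ht} S. Heilman and A. Tarter, \textit{Three candidate plurality is stablest for small correlations}, Forum Math. Sigma \textbf{9} (2021).

\bibitem{hht} B. Helffer, T. Hoffmann-Ostenhof, and S. Terracini, \textit{On spectral minimal partitions: the case of the sphere}, in Around the Research of Vladimir Maz'ya III, Springer, 2010; arXiv:0903.3326.

\bibitem{in} H. Izeki and S. Nayatani, \textit{Combinatorial harmonic maps and discrete-group actions on Hadamard spaces}, Geom. Dedicata \textbf{114} (2005), 147--188.

\bibitem{mn} E. Milman and J. Neeman, \textit{The Gaussian double-bubble and multi-bubble conjectures}, Ann. of Math. (2) \textbf{195} (2022), 89--206.

\bibitem{ov} R. Ognibene and B. Velichkov, \textit{Structure of the free interfaces near triple junction singularities in harmonic maps and optimal partition problems}, arXiv:2412.00781.

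\bibitem{st} N. Soave and S. Terracini, \textit{Liouville theorems and $1$-dimensional symmetry for solutions of an elliptic system modelling phase separation}, Adv. Math. \textbf{279} (2015), 29--66.

\bibitem{sundqvist} M. Sundqvist, \textit{The Y-partition is the optimal three-partition for the disc and the harmonic oscillator}, arXiv:2609.21964.

\end{thebibliography}

\end{document}
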